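\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\morse}{\partial_M}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vcd}{vcd}

\title{Components and dimension of Morse boundaries of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected components and the covering dimension of the Morse boundary of every finitely generated Coxeter group in terms of its nerve. In particular, we classify the Coxeter groups with totally disconnected Morse boundary, prove the connectivity conjecture of Cordes and Levcovitz, and show that all Coxeter groups are Morse accessible. We also find the lowest and the highest degree in which the Morse boundary has homology.
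\end{abstract}

\maketitle

\section{Introduction}

This paper describes the connected components and the dimension of the Morse boundary of an arbitrary Coxeter group. Both descriptions come from one construction, which turns linear algebra on the nerve of the group into homology classes of the Morse boundary.

\subsection{Motivation}

The \emph{Morse boundary} $\morse G$, due to Charney--Sultan \cite{CS} and Cordes \cite{Cor}, records the directions in which a finitely generated group $G$ behaves like a hyperbolic group. With the direct limit topology, which we always use, it is a quasi-isometry invariant.

Let $(W,S)$ be a Coxeter system with $S$ finite. A subset $T\subseteq S$ is \emph{spherical} if the group $W_T$ it generates is finite. The \emph{nerve} $L$ is the simplicial complex whose simplices are the spherical subsets, and $L_T$ is the full subcomplex on $T$. A subset is \emph{wide} if it has two non-spherical irreducible components, or an irreducible affine component of rank at least $3$.

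\begin{defn}
A subset of $S$ is \emph{negligible} if it is spherical or contained in a wide subset. A \emph{splitting} of $T\subseteq S$ is a decomposition $T=T_1\cup T_2$ into proper subsets with $L_T=L_{T_1}\cup L_{T_2}$. We say that $T$ splits \emph{along} $T_1\cap T_2$.
\end{defn}

For a right-angled Coxeter group (RACG), the negligible sets are the cliques and the subsets of non-trivial joins in the defining graph. We write $\morse(T)$ for the \emph{relative Morse boundary} of $W_T$. This is the subspace of $\morse W$ represented by rays in the Davis complex of $W_T$. Thus $\morse(S)=\morse W$. Our starting point is the main theorem of \cite{Kar}.

\begin{thm}[Karrer]\label{karrer}
Let $W$ be right-angled and let $S=T_1\cup T_2$ be a splitting along a negligible set. A connected component of $\morse W$ with more than one point is homeomorphic to a connected component of $\morse(T_1)$ or of $\morse(T_2)$.
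\end{thm}

This gives a sufficient condition for $\morse W$ to be totally disconnected. Fioravanti--Karrer \cite{FK} extended it to graphs of groups. In the other direction, Cordes--Levcovitz \cite{CL} characterized the RACGs with connected Morse boundary. For other Coxeter groups they proved connectedness under additional hypotheses, and they conjectured a criterion for the general case. Cordes--Karrer--Ruane \cite[Theorem~F, Corollaries~G and~H]{CKR} combined these two lines of work. They determine the components, and hence decide total disconnectedness, for Coxeter groups without a so-called \emph{spherical nexus}. This class contains the RACGs.

For these boundaries, being totally disconnected is the same as having dimension at most $0$. Less is known about higher dimensions. If $W$ is hyperbolic, the dimension is given by the formulas of Bestvina--Mess \cite{BM} and Davis \cite{Dav}. For cusped hyperbolic manifold groups, Fioravanti--Karrer--Sisto--Zbinden \cite{FKSZ} found the first non-zero \v Cech cohomology group of the Morse boundary. We answer the following question.

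\begin{ques}
For an arbitrary Coxeter system, how are the components and the dimension of $\morse W$ determined by the nerve and the negligible sets?
\end{ques}

\subsection{Connected components}

The next definition is a variant of the relative wide-avoidance condition of \cite{CKR}.

\begin{defn}
A subset $T\subseteq S$ is \emph{inseparable} if $L_{T\setminus J}$ is non-empty and connected for every negligible $J\subseteq S$.
\end{defn}

\begin{thm}\label{components}
Let $(W,S)$ be any Coxeter system of finite rank.
\begin{enumerate}
\item The space $\morse(T)$ is non-empty and connected if and only if $T$ is inseparable.
\item The connected components of $\morse W$ with more than one point are exactly the sets $g\,\morse(T)$, where $g\in W$ and $T$ is a maximal inseparable subset of $S$.
\end{enumerate}
\end{thm}

Following \cite{CL}, call $W$ \emph{wide-avoidant} if for every wide $U\subseteq S$, any two generators are joined by an edge path in $L$ whose interior vertices lie outside $U$. Part (2) of the next corollary is \cite[Conjecture~1.1]{CL}; wide groups are set aside because their Morse boundary is empty. Parts (1) and (3) remove the hypothesis on spherical nexuses from the corresponding results of \cite{CKR}.

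\begin{cor}\label{conjectures}\leavevmode
\begin{enumerate}
\item $\morse W$ is totally disconnected if and only if $S$ has no inseparable subset. Equivalently, repeated splitting along negligible sets reduces $S$ to negligible sets.
\item If $S$ is not wide, then $\morse W$ is non-empty and connected if and only if $W$ is one-ended and wide-avoidant.
\item $W$ is Morse accessible: finitely many successive splittings over subgroups with empty relative Morse boundary decompose $W$ into subgroups whose relative Morse boundaries are empty or connected.
\end{enumerate}
\end{cor}

\subsection{Dimension and homology}

A \emph{system} $M$ on $L_T$ consists of an abelian group $M_\sigma$ for each spherical $\sigma\subseteq T$, including $\sigma=\emptyset$, together with compatible homomorphisms $M_\sigma\to M_\tau$ for $\tau\subseteq\sigma$. Fix an order on $S$. For $U\subseteq T$, the groups
\[C_k(U;M)=\bigoplus_{\sigma\subseteq U,\ |\sigma|=k+1}M_\sigma\qquad(k\ge -1)\]
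form a chain complex under the usual alternating boundary map. We denote its homology by $H_k(U;M)$. For a constant system this is the reduced homology of $L_U$.

\begin{defn}
The system $M$ is \emph{admissible} if $H_k(J;M)=0$ for all $k\ge0$ and all negligible $J\subseteq T$. For a field $F$, put
\begin{align*}
d_F(T)&=\max\{k : H_k(T;M)\neq0\text{ for some admissible system $M$ of $F$-vector spaces}\},\\
c_F(T)&=\min\{k : \rH_k(L_{T\setminus J};F)\ne0\text{ for some negligible }J\},
\end{align*}
and let $d(T)=\max_F d_F(T)$.
\end{defn}

We use the conventions $\rH_{-1}(\emptyset;F)=F$ and $\dim\emptyset=-1$. The numbers just defined depend only on $L_T$ and the list of its negligible vertex sets. We can now state the main result.

\begin{thm}\label{dimension}
For every Coxeter system of finite rank and every $T\subseteq S$, the covering dimension of $\morse(T)$ is $d(T)$. In particular, $\dim\morse W=d(S)$.
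\end{thm}

This yields a gluing theorem for arbitrary splittings and in all dimensions.

\begin{cor}\label{gluing}
If $T=T_1\cup T_2$ is a splitting and $m=\max\{\dim\morse(T_1),\dim\morse(T_2)\}$, then
\[m\le\dim\morse(T)\le\max\{m,\ \dim\morse(T_1\cap T_2)+1\}.\]
\end{cor}

The criterion for total disconnectedness that follows from Theorem~\ref{karrer} is the case where $m\le 0$ and $T_1\cap T_2$ is negligible.

We define the homology of $\morse(T)$ with compact supports:
\[\rH_k(\morse(T);F)=\varinjlim_{K\text{ compact}}\Hom_F(\rH^k(K;F),F).\]
Here and below, cohomology of compact spaces is \v Cech cohomology.

\begin{thm}\label{homology}
The group $\rH_k(\morse(T);F)$ vanishes unless $c_F(T)\le k\le d_F(T)$. It is non-zero for $k=c_F(T)$ and for $k=d_F(T)$.
\end{thm}

The connectedness statement in Theorem~\ref{components} comes from degree $0$ of this theorem. To our knowledge, Theorems~\ref{dimension} and~\ref{homology} are new even for RACGs.

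The number $c_F(T)$ is computable, and so is the list of inseparable sets. The definition of $d(T)$ allows infinite-dimensional systems, and we do not know an algorithm that computes it in all cases. We also do not treat local connectedness.

\subsection{Stable subgroups}

Tran \cite[Conjecture~1.14]{Tran} conjectured that a RACG has totally disconnected Morse boundary unless some induced cycle generates a stable virtual surface group. This was disproved in \cite{GKLS}. We show that the conjecture cannot be repaired by allowing arbitrary stable subgroups.

\begin{prop}\label{stable}
There is a RACG whose Morse boundary is not totally disconnected, although all its stable subgroups are virtually free.
\end{prop}

\subsection{Organization of the paper}

Section~\ref{sec:geo} concerns geodesics in Coxeter groups, and Section~\ref{sec:sys} concerns systems. In Section~\ref{sec:key} we relate the two and prove an extension property, which is the core of the paper. The main theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ex} contains examples.

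\section{Geodesics in Coxeter groups}\label{sec:geo}

In Section~\ref{sec:cones} we fix notation and collect the facts about Morse geodesics that we use. In Section~\ref{sec:descent} we study descent sets along a geodesic.

\subsection{Notation and Morse cones}\label{sec:cones}

See \cite{Dav} for background. The Davis complex $\Sigma$ is a CAT(0) cell complex with vertex set $W$. It has one $|\sigma|$-cell for each coset $gW_\sigma$ with $\sigma$ spherical. The Davis complex $\Sigma_T$ of $W_T$ is a convex subcomplex. We use the identity $1$ as base point. The word length is denoted by $\ell$, and $D$ is the maximal length of an element of a spherical subgroup. The \emph{descent set} $\In(g)=\{s\in S:\ell(gs)<\ell(g)\}$ is always spherical.

A family of quasi-geodesics is \emph{uniformly Morse} if its members have a common Morse gauge in $\Sigma$. The following facts are standard; see \cite[Sections 2 and 3]{CS} and \cite[Section 2]{Cor}.
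\begin{enumerate}
\item[(M1)] Subsegments and limits of uniformly Morse geodesics are uniformly Morse. So are the third sides of triangles with two uniformly Morse sides. So are uniform quasi-geodesics with the same endpoints as uniformly Morse ones.
\item[(M2)] $\morse W$ is the direct limit of an increasing sequence of compact subsets of the visual boundary $\partial\Sigma$. A set lies in one of them if and only if the rays from $1$ to its points are uniformly Morse. Two distinct points of $\morse(T)$ are joined by a geodesic line in $\Sigma_T$.
\end{enumerate}

We also use the following result \cite[Theorem~3.31]{CCT}. For affine-free groups, which include the RACGs, the characterization goes back to \cite[Theorem~D]{CL}.

\begin{thm}[Cashen--Chu--Tao]\label{cct}
A family of geodesics in the Cayley graph of $(W,S)$ is uniformly Morse if and only if there is a common bound on the lengths of their subsegments whose labels all lie in a single wide subset of $S$.
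\end{thm}

A reduced word in a spherical set has length at most $D$. Hence ``wide'' may be replaced by ``negligible'' in this theorem.

\begin{defn}
A \emph{Morse cone} is a closed subset $X\ni1$ of $\Sigma$ such that the segments $[1,x]$, $x\in X$, lie in $X$ and are uniformly Morse. Its limit set in $\partial\Sigma$ is denoted by $\partial X$.
\end{defn}

The union of two Morse cones is a Morse cone. By (M1) and (M2), the limit sets of the Morse cones in $\Sigma_T$ are exactly the compact subsets of $\morse(T)$.

\begin{lemma}\label{thin}
Let $X$ be a Morse cone and $r\ge0$. The intersections of the $r$-neighborhood of $X$ with the cosets $gW_J$, $J$ negligible, have uniformly bounded diameter. In particular, $\morse(J)=\emptyset$ if $J$ is negligible.
\end{lemma}

\begin{proof}
By (M1), geodesics of the Cayley graph with both ends in this neighborhood are uniformly Morse. If both ends lie in $gW_J$, then all labels lie in $J$. Now apply Theorem~\ref{cct}.
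\end{proof}

\subsection{The descent property}\label{sec:descent}

The goal of this subsection is the following proposition. It is the reason why we need no hypothesis on the spherical subgroups of $W$.

\begin{prop}[Descent property]\label{descent}
For every $p$ there is $N$ with the following property. Let $s_1\cdots s_m$ be a reduced word and put $g_i=s_1\cdots s_i$. Suppose that $s_{a+1},\dots,s_{a+N}$ lie in a common negligible set. Then there are a negligible set $J$ and $p$ consecutive indices $i\in\{a+1,\dots,a+N\}$ with $\In(g_i)\subseteq J$.
\end{prop}

We need two lemmas. Let $A^\perp$ be the set of generators outside $A$ that commute with every element of $A$.

\begin{lemma}\label{perp}
If $A$ is negligible and not spherical, then $A\cup A^\perp$ is negligible.
\end{lemma}

\begin{proof}
Let $U\supseteq A$ be wide. Let $A_1$ be a non-spherical irreducible component of $A$, and let $U_1$ be the component of $U$ containing $A_1$. If $U$ has another non-spherical component, that component lies in $A_1^\perp$. Otherwise $U_1$ is affine of rank at least $3$. Its proper subsets are then spherical, so $A_1=U_1$. In both cases $A_1\cup A_1^\perp$ is wide, and it contains $A\cup A^\perp$.
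\end{proof}

\begin{lemma}\label{small}
There is an integer $\kappa$ with the following property. Suppose that a reduced word for $g$ ends with a word $u$ in the letters of $A\subseteq S$, and let $s\in\In(g)\setminus A$. Then at most $\kappa$ letters of $u$, counted with multiplicity, fail to commute with $s$.
\end{lemma}

\begin{proof}
We use the standard root system, with simple roots $\alpha_t$ and bilinear form $B$. The \emph{height} of a root is the sum of its coefficients. A positive root $\beta$ has height at least $1$, since $B(\beta,\beta)=1$ and $B(\alpha_t,\alpha_{t'})\le1$ for all $t,t'$. It \emph{dominates} a positive root $\gamma$ if $w\beta<0$ implies $w\gamma<0$ for all $w\in W$. By Brink--Howlett \cite{BH}, only finitely many positive roots dominate no other positive root. Let $\kappa$ bound their heights.

Write $g=g_0x$, where $g_0$ is the shortest element of $gW_A$. The root $\beta=x\alpha_s$ is positive, and $g_0\beta=g\alpha_s<0$. Suppose that $\beta$ dominates $\gamma\ne\beta$. Then $g_0\gamma<0$. Moreover $sx^{-1}\beta<0$, so $sx^{-1}\gamma<0$. As $x^{-1}\gamma\neq\alpha_s$, this forces $x^{-1}\gamma<0$. Hence $\gamma$ is a positive root of $W_A$. The minimality of $g_0$ now gives $g_0\gamma>0$, a contradiction. So $\beta$ has height at most $\kappa$.

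The element $x$ has a reduced word $t_1\cdots t_k$ ending with $u$. Telescoping gives
\[\beta=\alpha_s+\sum_{i=1}^k -2B(\alpha_{t_i},\alpha_s)\; t_1\cdots t_{i-1}\alpha_{t_i}.\]
All roots $t_1\cdots t_{i-1}\alpha_{t_i}$ are positive. The $i$-th coefficient is $0$ if $t_i$ commutes with $s$, and at least $1$ otherwise. Comparing heights proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{descent}]
Put $N_0=D+1$ and $N_k=p+\kappa+(\kappa+1)N_{k-1}$. We claim that a word of length at least $N_k$ in at most $k$ distinct letters contains a subword $u_1u_2$ such that $|u_1|>D$, $|u_2|=p$, and every letter of $u_1u_2$ occurs more than $\kappa$ times in $u_1$.

The claim is vacuous for $k=0$. For $k>0$, try the whole word as $u_1u_2$. If this fails, some letter occurs at most $\kappa$ times in $u_1$. Then $u_1$ has a subword of length at least $N_{k-1}$ without this letter, and we conclude by induction.

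Take $N=N_{|S|}$ and apply the claim to $s_{a+1}\cdots s_{a+N}$. Let $A$ be the set of letters of $u_1u_2$. It is negligible, and it is not spherical because $|u_1|>D$. If $s_i$ belongs to the subword $u_2$, then $\In(g_i)\subseteq A\cup A^\perp$ by Lemma~\ref{small}. This set is negligible by Lemma~\ref{perp}.
\end{proof}

\section{Admissible systems}\label{sec:sys}

In Section~\ref{sec:free} we describe the local structure of admissible systems. In Section~\ref{sec:cochains} we build admissible systems from cochains. From now on $T\subseteq S$ is fixed, and systems live on $L_T$ unless stated otherwise.

\subsection{Basic properties}\label{sec:free}

For a system $M$ we write $V=M_\emptyset$. We let $V_s\subseteq V$ be the image of $M_{\{s\}}$ and put $V_U=\sum_{s\in U}V_s$. Thus $H_{-1}(U;M)=V/V_U$.

Restriction to a full subcomplex preserves admissibility, and so does extension by zero. Hence $d_F(U)\le d_F(T)$ for $U\subseteq T$. A short exact sequence of systems gives long exact sequences in homology, and the next lemma follows directly from them.

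\begin{lemma}\label{quotient}
Let $M'\subseteq M$ be admissible. Suppose that $H_{-1}(J;M')\to H_{-1}(J;M)$ is injective for all negligible $J\subseteq T$. Then $M/M'$ is admissible. If these are systems of $F$-vector spaces and $n=d_F(T)$, then $H_n(T;M')\to H_n(T;M)$ is injective.\qed
\end{lemma}

Let $A[\sigma]$ be the system that equals $A$ on all faces of $\sigma$ and is zero elsewhere. We have $H_k(U;A[\sigma])=0$ for $k\ge0$. The group $H_{-1}(U;A[\sigma])$ is $A$ if $\sigma\cap U=\emptyset$, and zero otherwise.

Over $\Z$ or a field, a system is \emph{free} if it is a direct sum of systems $A[\sigma]$ with $A$ a free module. Since $\Hom(A[\sigma],M)=\Hom(A,M_\sigma)$, free systems are projective and every system is a quotient of a free one.

\begin{lemma}\label{free}
Let $M$ be an admissible system of vector spaces and let $J\subseteq T$ be negligible. Then the restriction of $M$ to $L_J$ is free. In particular, all maps $M_\sigma\to V$ are injective.
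\end{lemma}

\begin{proof}
We work on $L_J$ and put $M_\rho=0$ for non-spherical $\rho$. For disjoint $\sigma,U\subseteq J$, let $H_k(\sigma,U)$ be the homology over $U$ of the system $\tau\mapsto M_{\sigma\cup\tau}$. For $s\in J\setminus(\sigma\cup U)$, separating the simplices that contain $s$ gives an exact sequence
\[H_{k+1}(\sigma,U\cup\{s\})\to H_k(\sigma\cup\{s\},U)\to H_k(\sigma,U).\]
By induction on $|\sigma|$, we get $H_k(\sigma,U)=0$ for all $k\ge0$.

Put $\overline M_\sigma=H_{-1}(\sigma,J\setminus\sigma)$. This is $M_\sigma$ modulo the images of the $M_\rho$ with $\rho\supsetneq\sigma$. Any system $K$ on $L_J$ with $\overline K_\sigma=0$ for all $\sigma$ is zero, as one sees by considering a maximal $\sigma$ with $K_\sigma\ne0$.

Lift each $\overline M_\sigma$ to a subspace $A_\sigma\subseteq M_\sigma$, and consider the map $Q=\bigoplus_\sigma A_\sigma[\sigma]\to M$. It induces isomorphisms $\overline Q_\sigma\to\overline M_\sigma$, so its cokernel is zero. Since $H_0(\sigma,J\setminus\sigma)=0$, its kernel $K$ satisfies $\overline K_\sigma=0$ for all $\sigma$. So the kernel is zero too.
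\end{proof}

\begin{lemma}\label{fields}
If $M$ is an admissible system of abelian groups and $H_n(T;M)\neq0$ for some $n\ge0$, then $n\le d(T)$.
\end{lemma}

\begin{proof}
If $H_n(T;M)$ is not a torsion group, use $M\otimes\Q$. Otherwise it has an element of prime order $p$. Choose an exact sequence $0\to K\to Q\to M\to0$ with $Q$ free over $\Z$. Then $H_n(T;M)$ embeds in $H_{n-1}(T;K)$.

For negligible $J$ we have $H_k(J;K)=0$ for $k\ge0$. Also, $H_{-1}(J;K)$ embeds in the torsion-free group $H_{-1}(J;Q)$. The long exact sequences of $0\to K\xrightarrow{p}K\to K/pK\to0$ now show that $K/pK$ is admissible and that $H_n(T;K/pK)\ne0$.
\end{proof}

\subsection{Systems of cochains}\label{sec:cochains}

Fix a field $F$. For $k\ge-1$, let $Q^k_\sigma$ be the space of $k$-cochains of $L_T$ supported on simplices containing $\sigma$. We use the augmented cochain complex, and put $Q^{-2}=0$. Then $Q^k=\bigoplus_{|\tau|=k+1}F[\tau]$ is free, and $H_{-1}(U;Q^k)$ is the space of $k$-cochains of $L_{T\setminus U}$. The coboundary is a map of systems $\delta\colon Q^{k-1}\to Q^k$. Let $P^k$ be its cokernel.

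\begin{lemma}\label{cochains}
If $k\le c_F(T)$, then $P^k$ is admissible and $H_k(T;P^k)\neq0$. If $k<c_F(T)$, then $\delta$ induces an exact sequence $0\to P^k\to Q^{k+1}\to P^{k+1}\to0$. In particular, $c_F(T)$ is finite and $c_F(T)\le d_F(T)$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $U$ be disjoint, with spherical union. Let $Q_\sigma(U)$ be the complex of cochains of $L_{T\setminus U}$ supported on simplices containing $\sigma$. For $\sigma=\emptyset$ it is exact in degrees below $c_F(T)$, by definition of this number. The sequences
\[0\to Q_{\sigma\cup\{s\}}(U)\to Q_\sigma(U)\to Q_\sigma(U\cup\{s\})\to0\]
show by induction that the same holds for every $\sigma$. Taking $U=\emptyset$, we see that the complex of systems $Q^\bullet$ is exact in degrees below $c_F(T)$. This proves the second assertion.

It also shows that $0\to Q^{-1}\to\dots\to Q^k$ is a free resolution of $P^k$ when $k\le c_F(T)$. Therefore
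\[H_j(U;P^k)\cong\rH^{k-j-1}(L_{T\setminus U};F)\qquad(j\ge0,\ U\subseteq T).\]
For negligible $U$ this vanishes. For $U=T$ and $j=k\ge 0$ it is $\rH^{-1}(\emptyset;F)=F$. The case $k=-1$ is trivial.
\end{proof}

\section{Key properties}\label{sec:key}

In Section~\ref{sec:conehom} we obtain admissible systems from Morse cones. In Section~\ref{sec:ext} we go in the opposite direction. All Morse cones in this section lie in $\Sigma_T$.

\subsection{The homology of a Morse cone}\label{sec:conehom}

Let $R$ be $\Z$ or a field, and let $E$ be an injective $R$-module. For a Morse cone $X$ we define a system $E_X$. The group $(E_X)_\sigma$ consists of the functions $f\colon W_T\to E$ that are supported in some bounded neighborhood of $X$ and satisfy $f(gs)=f(g)$ for all $g\in W_T$ and $s\in\sigma$. The structure maps are the inclusions. Let $E_\infty$ be the union of all the systems $E_X$.

These systems compute cellular homology. Orient the cell $W_\sigma$ by the order of its edges at $1$. Give $gW_\sigma$ the translated orientation multiplied by $(-1)^{\ell(g)}$. This is independent of the representative $g$, because reflections reverse orientation. With these orientations, the boundary of a cell of type $\sigma$ is the sum of its facets, where the sign of a facet of type $\sigma\setminus\{s\}$ depends only on the position of $s$ in $\sigma$ and alternates with it.

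Hence $C_k(U;E_X)$ is the group of locally finite cellular $(k+1)$-chains of the disjoint union of the complexes $g\Sigma_U$, $gW_U\in W_T/W_U$, that are supported in a bounded neighborhood of $X$. The boundary maps agree.

\begin{lemma}\label{coneadm}
The systems $E_X$ and $E_\infty$ are admissible. So are $E_\infty/E_X$ and $E_X/E_{X'}$ for Morse cones $X'\subseteq X$.
\end{lemma}

\begin{proof}
Let $J\subseteq T$ be negligible. By Lemma~\ref{thin}, a chain in $C_k(J;E_X)$ restricts on the complexes $g\Sigma_J$ to finite chains of uniformly bounded diameter. These complexes are CAT(0). So if the restrictions are reduced cycles, they bound chains within a uniform distance of their supports.

This shows that $H_k(J;E_X)=0$ for $k\ge0$. It also shows that the augmentations
\begin{equation}\label{aug}
f\longmapsto\sum_{h\in gW_J}(-1)^{\ell(h)}f(h)
\end{equation}
embed $H_{-1}(J;E_X)$ in a product of copies of $E$, compatibly with inclusions of cones. The same statements follow for $E_\infty$. Now apply Lemma~\ref{quotient}.
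\end{proof}

The next lemma adapts an argument of Bestvina--Mess \cite{BM}.

\begin{lemma}\label{conehom}
For Morse cones $X'\subseteq X$ there are isomorphisms, natural under inclusions,
\[H_k(T;E_X)\cong\Hom_R(\rH^k(\partial X;R),E),\qquad H_k(T;E_X/E_{X'})\cong\Hom_R(H^k(\partial X,\partial X';R),E).\]
\end{lemma}

\begin{proof}
Let $X_r$ be the closed $r$-neighborhood of $X$ in $\Sigma_T$. It is star-shaped about $1$ and has limit set $\partial X$. So $\overline X_r=X_r\cup\partial X$ is compact, and it contracts to $1$ along geodesics. The same holds for $X'$. The exact sequences of a pair and of a triple, together with excision, give
\begin{align*}
H_c^{k+1}(X_r)&=H^{k+1}(\overline X_r,\partial X)\cong\rH^k(\partial X),\\
H_c^{k+1}(X_r,X'_r)&=H^{k+1}(\overline X_r,\overline X{}'_r\cup\partial X)\cong H^k(\overline X{}'_r\cup\partial X,\overline X{}'_r)\cong H^k(\partial X,\partial X').
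\end{align*}
These isomorphisms are compatible with changing $r$.

Let $Y_r$ and $Y'_r$ be the smallest subcomplexes containing $X_r$ and $X_r'$. As $E$ is injective, $\Hom_R(H_c^{*}(Y_r),E)$ is the locally finite cellular homology of $Y_r$ with coefficients in $E$, and likewise for the pair $(Y_r,Y_r')$. The direct limits over $r$ of these homology groups are the left-hand sides in the lemma. For a constant $b$ we have $X_r\subseteq Y_r\subseteq X_{r+b}$, and likewise for $X'$. So the limits can be computed with $X_r$ and $X'_r$ instead.
\end{proof}

Taking $R=E=F$ and passing to the limit over $X$, we obtain
\begin{equation}\label{limit}
\rH_k(\morse(T);F)\cong H_k(T;F_\infty).
\end{equation}

\subsection{The extension property}\label{sec:ext}

In this subsection we work over a field.

\begin{defn}
A \emph{section} of a system $M$ with values in a vector space $E$ is a family of linear maps $\phi_g\colon V\to E$, $g\in W_T$, such that $\phi_g=\phi_{gs}$ on $V_s$ for all $g\in W_T$ and $s\in T$. The section is \emph{Morse} if the segments $[1,g]$ with $\phi_g\ne0$ are uniformly Morse.
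\end{defn}

For a Morse section, the closure of the union of these segments and $\{1\}$ is a Morse cone $X$. We then get a map of systems $M\to E_X$, which sends $m\in M_\sigma$ with image $v\in V$ to the function $g\mapsto\phi_g(v)$.

\begin{prop}[Extension property]\label{extension}
Let $M'\subseteq M$ be systems such that $M/M'$ is admissible. Let $\phi'$ be a Morse section of $M'$, and let $\lambda\colon V\to E$ be a linear extension of $\phi'_1$. Then $\phi'$ extends to a Morse section $\phi$ of $M$ with $\phi_1=\lambda$. If $M'=0$, we can also arrange that
\begin{equation}\label{image}
\phi_g(V)\subseteq\lambda(V_U)\qquad\text{for all }U\subseteq T\text{ and }1\ne g\in W_U.
\end{equation}
\end{prop}

The induction over descent sets in the proof comes from Davis's computation of $H_c^*(\Sigma)$, see \cite[Chapter~8]{Dav}. The construction is a linear counterpart of the filters of Mihalik--Ruane--Tschantz \cite{MRT} and Cordes--Levcovitz \cite{CL}. It deals with the negligible sets one at a time, following a periodic schedule.

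\begin{proof}
Let $J_0,\dots,J_{q-1}$ be the negligible subsets of $T$, and let $J$ be one of them. By Lemma~\ref{free}, $M/M'$ is free on $L_J$, so $M'$ has a free complement in $M$ on $L_J$. Thus we can fix subspaces $A^J_\sigma$, indexed by the spherical $\sigma\subseteq J$, such that
\[V=V'\oplus\bigoplus_\sigma A_\sigma^J\qquad\text{and}\qquad V_s=V'_s\oplus\bigoplus_{\sigma\ni s}A^J_\sigma\quad(s\in J).\]
Here $V'$ and $V_s'$ are the spaces associated with $M'$.

\smallskip
\noindent\textbf{Step 1: The schedule.}
For $1\ne g\in W_T$, let $i$ be the residue of $\lfloor\ell(g)/(D+1)\rfloor$ modulo $q$. Put $J(g)=J_i$ if $\In(g)\subseteq J_i$, and $J(g)=\In(g)$ otherwise. In both cases $J(g)$ is negligible and contains $\In(g)$.

\smallskip
\noindent\textbf{Step 2: The section.}
Put $\phi_1=\lambda$. For $g\ne1$ we define $\phi_g$ by induction on $\ell(g)$:
\[\phi_g=\begin{cases}\phi'_g&\text{on }V',\\ \phi_{gs}&\text{on }A_\sigma^{J(g)},\text{ if }s\in\sigma\cap\In(g),\\ 0&\text{on }A^{J(g)}_\sigma,\text{ if }\sigma\cap\In(g)=\emptyset.\end{cases}\]
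The second line does not depend on the choice of $s$. Indeed, let $s\ne t$ lie in $\sigma\cap\In(g)$. Then $g$ is the longest vertex of the polygon $gW_{\{s,t\}}$. Its other vertices form a path from $gs$ to $gt$ with labels $s$ and $t$. By induction, the restriction of $\phi$ to $V_s\cap V_t$ is constant along this path, and $A^{J(g)}_\sigma\subseteq V_s\cap V_t$.

By construction, $\phi_g=\phi_{gs}$ on $V_s$ for every $s\in\In(g)$. So $\phi$ is a section. If $M'=0$, then $\phi_g(V)\subseteq\sum_{s\in\In(g)}\phi_{gs}(V_s)$, and \eqref{image} follows by induction on $\ell(g)$.

\smallskip
\noindent\textbf{Step 3: A path towards the base point.}
Let $\phi_g\neq0$. We build a path from $g$ along which the length decreases and $\phi$ stays non-zero. We stop at the first vertex $h$ with $h=1$ or $\phi'_h\neq0$.

At any other vertex $h$, choose $\sigma(h)$ such that $\phi_h$ is non-zero on $A^{J(h)}_{\sigma(h)}$. Then $\sigma(h)$ meets $\In(h)$, and we move to $hs$ for some $s\in\sigma(h)\cap\In(h)$. The map $\phi_{hs}$ is non-zero on the same subspace. So if the path continues and $J(hs)=J(h)$, we may and do choose $\sigma(hs)=\sigma(h)$.

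It follows that $J(\cdot)$ is not constant on any $D+1$ consecutive non-terminal vertices of the path. Otherwise the steps leaving these vertices would spell a reduced word of length $D+1$ in a spherical set.

\smallskip
\noindent\textbf{Step 4: The section is Morse.}
Let $N$ be the constant of Proposition~\ref{descent} for $p=(q+1)(D+1)$. Read backwards, our path is the end of a reduced word for $g$. Suppose that $N$ consecutive labels of the path lie in a negligible set. Then $p$ consecutive non-terminal vertices have their descent sets in a common negligible set. After intersecting it with $T$, we may assume that this set is some $J_i$. Among these vertices there are $D+1$ consecutive ones whose lengths the schedule assigns to $J_i$. Then $J(\cdot)=J_i$ on all of them, which contradicts Step~3.

By Theorem~\ref{cct}, the paths of Step~3 are therefore uniformly Morse. Each one ends at $1$ or at a vertex $h$ with $\phi'_h\ne0$, and the segments $[1,h]$ are uniformly Morse by assumption. By (M1), the segments $[1,g]$ are uniformly Morse.
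\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We treat dimension, homology and components in this order.

\subsection{Proof of Theorem~\ref{dimension}}

The lower bound is provided by the following proposition.

\begin{prop}\label{realize}
If $n=d_F(T)\ge0$, then there is a Morse cone $X\subseteq\Sigma_T$ with $\rH^n(\partial X;F)\neq0$.
\end{prop}

\begin{proof}
Let $M$ be admissible with $H_n(T;M)\ne0$. Apply Proposition~\ref{extension} with $M'=0$, $E=V$ and $\lambda=\mathrm{id}_V$. We get a Morse cone $X$ and a map $M\to E_X$. This map is injective, because $\phi_1=\mathrm{id}_V$ and the maps $M_\sigma\to V$ are injective.

Let $J\subseteq T$ be negligible and $v\in V$. By \eqref{image},
\[\sum_{g\in W_J}(-1)^{\ell(g)}\phi_g(v)\equiv v\pmod{V_J}.\]
The left side is one of the augmentations \eqref{aug}. Hence $V/V_J\to H_{-1}(J;E_X)$ is injective. By Lemmas~\ref{quotient}, \ref{coneadm} and~\ref{conehom}, the non-zero group $H_n(T;M)$ embeds in $H_n(T;E_X)\cong\Hom_F(\rH^n(\partial X;F),V)$.
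\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
By (M2), the closed subspace $\morse(T)$ of $\morse W$ is the direct limit of a sequence of compact metrizable spaces. In particular it is normal. By the countable sum theorem \cite[Section~3.1]{Eng}, its dimension is the supremum of the dimensions of its compact subsets. Proposition~\ref{realize} shows that this supremum is at least $d(T)$.

Conversely, let $K\subseteq\morse(T)$ be compact and non-empty. Its dimension $n$ is finite, because $\partial\Sigma$ is finite-dimensional \cite{Swe}. By Alexandroff's theorem (see \cite{Dra}), there is a closed subset $A\subseteq K$ with $H^n(K,A;\Z)\ne0$. Choose Morse cones $X'\subseteq X$ in $\Sigma_T$ with limit sets $A$ and $K$, and let $E=\Q/\Z$. By Lemmas~\ref{coneadm} and~\ref{conehom}, the system $E_X/E_{X'}$ is admissible and $H_n(T;E_X/E_{X'})\neq0$. Lemma~\ref{fields} gives $n\le d(T)$.
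\end{proof}

\begin{proof}[Proof of Corollary~\ref{gluing}]
The first inequality holds because $d$ is monotone. The second follows from the Mayer--Vietoris sequence
\[H_k(T_1;M)\oplus H_k(T_2;M)\to H_k(T;M)\to H_{k-1}(T_1\cap T_2;M).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{homology}}

By \eqref{limit}, we have to study $H_k(T;F_\infty)$. Put $c=c_F(T)$ and $n=d_F(T)$.

Since $F_\infty$ is admissible, its homology vanishes above degree $n$. Suppose that $n\ge0$, and take $X$ as in Proposition~\ref{realize}. Then $H_n(T;F_X)\ne0$. This group embeds in $H_n(T;F_\infty)$, because $F_\infty/F_X$ is admissible. If $n=-1$, then $c=n$ by Lemma~\ref{cochains}, and this degree is covered below.

For the low degrees, regard a chain $(f_\tau)\in C_k(T;F_\infty)$ as the family of chains $y_g=\sum_\tau f_\tau(g)\,\tau$ of $L_T$, indexed by $g\in W_T$. The boundary map acts on each $y_g$ separately. A chain of $L_T$ is a linear form on cochains. So the elements of $C_k(T;F_\infty)$ are exactly the $F$-valued Morse sections of $Q^k$, and the cycles are exactly those of $P^k$.

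Let $k<c$. By Lemma~\ref{cochains} and Proposition~\ref{extension}, every Morse section of $P^k$ extends along $\delta$ to a Morse section of $Q^{k+1}$. In other words, every $k$-cycle is a boundary.

Finally, choose a negligible $J\subseteq T$ and a reduced $c$-cycle $\lambda$ of $L_{T\setminus J}$ that is not a boundary in $L_{T\setminus J}$. The system $P^c$ is admissible, and $\lambda$ is a linear form on $V=P^c_\emptyset$ that vanishes on $V_J$. Proposition~\ref{extension} gives a cycle $z\in C_c(T;F_\infty)$ with $z_1=\lambda$ and $z_g=0$ for $1\ne g\in W_J$.

Consider the map $y\mapsto\sum_{g\in W_J}(-1)^{\ell(g)}y_g$. The sum is finite by Lemma~\ref{thin}, and the coefficients of a simplex meeting $J$ cancel in pairs. So this is a chain map from $C_*(T;F_\infty)$ to the augmented chain complex of $L_{T\setminus J}$. It sends $z$ to $\lambda$. Hence $z$ is not a boundary.\qed

\subsection{Proof of Theorem~\ref{components}}

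We need a relative form of Theorem~\ref{karrer}. The argument is essentially that of \cite{Kar,FK}; compare also \cite{CKR}. We include it for completeness.

\begin{lemma}\label{blocks}
Let $T=T_1\cup T_2$ be a splitting along a negligible set $J$. The sets $g\,\morse(T_i)$, indexed by the cosets $gW_{T_i}\subseteq W_T$ with $i\in\{1,2\}$, are pairwise disjoint. Every connected subset $C\subseteq\morse(T)$ with more than one point lies in one of them.
\end{lemma}

\begin{proof}
We have $W_T=W_{T_1}*_{W_J}W_{T_2}$. The complex $\Sigma_T$ is the union of the \emph{blocks} $g\Sigma_{T_i}$, which correspond to the vertices of the Bass--Serre tree. Two distinct blocks meet only if they are joined by an edge $e$. They then meet in a translate $\Sigma_e$ of $\Sigma_J$, and distinct edges give disjoint translates.

Let $\Sigma^+_e$ and $\Sigma_e^-$ be the unions of the blocks on the two sides of $e$. They meet in the convex set $\Sigma_e$, so they are convex. Their visual boundaries are closed, cover $\partial\Sigma_T$, and meet in $\partial\Sigma_e$. By Lemma~\ref{thin}, $\partial\Sigma_e$ contains no Morse point. So the two sides divide $\morse(T)$ into disjoint closed sets. This proves the first assertion.

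It also allows us to choose the signs so that $C\subseteq\partial\Sigma_e^+$ for every $e$. Let $\gamma$ be a geodesic line in $\Sigma_T$ joining two points of $C$. If a point of $\gamma$ were outside $\Sigma_e^+$, then by convexity a half-line of $\gamma$ would lie in $\Sigma_e^-$, which is impossible. So $\gamma(0)\in\Sigma^+_e$ for every $e$.

Choose a block $B$ containing $\gamma(0)$. If $\gamma(0)$ lies in some $\Sigma_e$, take the block on the positive side of that edge. Then $B$ is on the positive side of every edge incident to it, so $B$ is the intersection of the corresponding sets $\Sigma_e^+$. The rays from $\gamma(0)$ to the points of $C$ stay in all these convex sets. Hence $C\subseteq\partial B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{components}]
Note that $c_F(T)=-1$ if and only if $T$ is negligible, and $c_F(T)\ge1$ if and only if $T$ is inseparable. In the remaining case, $L_{T\setminus J}$ is disconnected for some negligible $J\subseteq T$, and so $T$ splits along $J$.

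(1) Let $T$ be inseparable. Then $\dim\morse(T)\ge1$ by Lemma~\ref{cochains} and Theorem~\ref{dimension}, and $\rH_0(\morse(T);F)=0$ by Theorem~\ref{homology}. So any two points of $\morse(T)$ lie in a compact subset $K$ on which no locally constant function separates them. Hence $\morse(T)$ is connected.

If $T$ is negligible, then $\morse(T)$ is empty. In the remaining case $c_F(T)=0$, so $\morse(T)$ has at least two points by Theorem~\ref{homology}. If it were connected, it would equal one of the disjoint sets in Lemma~\ref{blocks}. But $\morse(T)$ is $W_T$-invariant, whereas no coset $gW_{T_i}$ is.

(2) Starting with $S$, split along negligible sets until all pieces are negligible or inseparable. This gives a finite rooted tree of subsets. At each splitting, an inseparable subset lies in exactly one of the two pieces. Hence the inseparable leaves are precisely the maximal inseparable subsets of $S$.

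Let $C$ be a component with more than one point. Repeated use of Lemma~\ref{blocks} gives $C\subseteq g\,\morse(T)$ for some leaf $T$ and some $g\in W$. This leaf is not negligible. So $g\,\morse(T)$ is connected by (1), and it equals $C$.

Conversely, let $T$ be an inseparable leaf, and let $C$ be the component containing $\morse(T)$. It has more than one point. Following the tree from the root to $T$, both assertions of Lemma~\ref{blocks} together show that $C\subseteq\morse(T')$ at every vertex $T'$ on the way. So $C=\morse(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conjectures}]
Parts (1) and (3) follow from the theorem and the tree of subsets in its proof. For (2), recall that $W$ is one-ended if and only if $L_{S\setminus\sigma}$ is non-empty and connected for all spherical $\sigma$ \cite[Theorem~8.7.2]{Dav}.

Let $W$ be one-ended and wide-avoidant, with $S$ not wide. If $J$ is contained in a wide set $U$, then any two vertices outside $J$ are joined by a path whose interior avoids $U$. This path avoids $J$. So $S$ is inseparable.

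Conversely, let $S$ be inseparable. Then $W$ is one-ended. If $U$ is wide, then $L_{S\setminus U}$ is non-empty and connected. Every $s\in U$ has a neighbor in it, because $U\setminus\{s\}$ is negligible. So $W$ is wide-avoidant.
\end{proof}

\section{Examples}\label{sec:ex}

In Section~\ref{sec:vcd} we use Theorem~\ref{dimension} to estimate and compute dimensions. In Section~\ref{sec:stable} we prove Proposition~\ref{stable}.

\subsection{Large dimension}\label{sec:vcd}

We write $\vcd$ for the virtual cohomological dimension.

\begin{cor}\label{vcd}
Let $j$ be the maximum of $\vcd W_J$ over the negligible sets $J\subseteq T$. Then
\[\dim\morse(T)\ge\vcd W_T-1-j.\]
\end{cor}

\begin{proof}
Put $n=\vcd W_T-1$; we may assume that $n\ge j$. By \cite[Corollary~8.5.5]{Dav}, $\vcd W_U$ is the largest $m$ such that $\rH^{m-1}(L_{U\setminus\sigma};\Z)\ne0$ for some spherical $\sigma\subseteq U$. So there are a field $F$ and a subset $T'\subseteq T$ with $\rH_n(L_{T'};F)\ne0$. Moreover $\rH_k(L_J;F)=0$ for all $k\ge j$ and all negligible $J\subseteq T$.

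Start with the constant system $F$, and replace it $j$ times by the kernel of a surjection from a free system. The resulting system $M$ satisfies $H_k(U;M)\cong\rH_{k+j}(L_U;F)$ for $k\ge0$. So $M$ is admissible, and $d(T)\ge d(T')\ge n-j$.
\end{proof}

For hyperbolic $W$ and $T=S$ we have $j=0$, and the bound is the Bestvina--Mess value $\vcd W-1$. The case $m=1$ of the next example belongs to the family of Charney--Sultan graphs studied in \cite{Kar}.

\begin{example}
Take a flag triangulation of a closed connected $m$-manifold, $m\ge1$, with vertex set $T$ and without induced $4$-cycles. Choose non-adjacent vertices $a,b$, and add two new vertices adjacent only to $a$ and $b$. We claim that the resulting RACG has a Morse boundary of dimension $m-1$.

A negligible subset of $T$ is a clique or lies in the join of $\{a,b\}$ with a clique. So $d(T)\ge m-1$ by Corollary~\ref{vcd}. Now let $M$ be an admissible system of vector spaces. Its maps to $V$ are injective, so the coefficients of an $m$-cycle are all equal up to sign. They therefore lie in $V_a\cap V_b$, which is zero by Lemma~\ref{free}. Thus $d(T)=m-1$. The claim follows from Corollary~\ref{gluing}, applied to the splitting along $\{a,b\}$.
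\end{example}

\subsection{Proof of Proposition~\ref{stable}}\label{sec:stable}

Let $\Gamma$ be the graph with vertex set $T=\{0,1,2,3\}\times\Z/1009$ and edges
\begin{gather*}
(0,n)\sim(i,n)\quad(i=1,2,3),\\
(1,n)\sim(2,n+1),\qquad(2,n)\sim(3,n+10),\qquad(3,n)\sim(1,n+100).
\end{gather*}
It is a cyclic cover of the complete graph $K_4$, with fibers $J_i=\{i\}\times\Z/1009$. Going around a triangle of $K_4$ shifts $n$ by $\pm1$, $\pm10$, $\pm100$ or $\pm111$. As $1009$ is prime, each $\Gamma\setminus J_i$ is a single cycle.

The girth of $\Gamma$ is at least $8$. Indeed, a shorter cycle would project to a closed non-backtracking walk in $K_4$. Its net numbers of passages $a,b,c$ through the edges $12,23,31$ would satisfy $|a|+|b|+|c|\le7$ and $a+10b+100c\equiv0\pmod{1009}$. Hence $a=b=c=0$, and the walk would be null-homologous. It would then use each of its edges at least twice, and so use at most three edges. But such a walk runs around a triangle in one direction, and is not null-homologous.

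For each $i$, add two vertices $x_i,y_i$ adjacent exactly to the vertices of $J_i$. Let $W$ be the RACG of the resulting triangle-free graph. Two vertices of $J_i$ have no common neighbor in $\Gamma$. So the wide sets are the sets $A\cup\{x_i,y_i\}$ with $A\subseteq J_i$ and $|A|\ge2$. The negligible subsets of $T$ are therefore the edges of $\Gamma$ and the subsets of the fibers.

Every vertex of $J_i$ has three neighbors on the cycle $\Gamma\setminus J_i$. Hence $\Gamma$ stays connected after removing a subset of $J_i$, or both ends of an edge that meets $J_i$. Thus $T$ is inseparable, and $\morse W$ is not totally disconnected by Corollary~\ref{conjectures}.

Now let $H\le W$ be stable. Then $H$ is hyperbolic and its elements of infinite order are Morse \cite{DT}. Passing to a finite index subgroup, we may assume that $H$ lies in the commutator subgroup of $W$, which is torsion-free. Then $Y=H\backslash\Sigma$ is a square complex with labelled edges and fundamental group $H$. Elements of $W_{J_i}$ commute with $x_iy_i$, so none of them is Morse. Hence $H$ meets every conjugate of $W_{J_i}$ trivially. It follows that for each $i$, the edges of $Y$ with labels in $J_i$ form a forest.

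We claim that every finite subcomplex of $Y$ collapses to a graph. Otherwise there is a non-empty finite union $Y'$ of squares in which every edge lies in at least two squares. Suppose that $Y'$ has an edge labelled $x_i$ or $y_i$. Crossing squares from this edge to opposite edges, we get an infinite non-backtracking path in $Y'$ with labels in $J_i$. This is impossible in a finite forest.

So each vertex link of $Y'$ is a non-empty subgraph of $\Gamma$ of minimal degree at least $2$. It contains a cycle, and so has at least $8$ vertices. If $Y'$ has $v$ vertices, it therefore has at least $4v$ edges. But its edges are covered by four forests, which together have fewer than $4v$ edges. This proves the claim.

Thus $H$ is a direct limit of free groups. Since $H$ is finitely presented, it is a retract of one of them. Hence $H$ is free.\qed

\end{document}
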